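\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\bp}{\noindent {\em Proof: }}
\newcommand{\ep}{\hfill $\square$ \medskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Super-Riesz inequalities: an elementary proof]{An elementary proof of the super-Riesz inequalities on Vicsek graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feneuil proved that, on a $D$-dimensional Vicsek graph and for $1<p<\infty$, the exponent $\gamma^*(p)=\frac1{D+1}\big(1+\frac{D-1}{p}\big)$ separates the values of $\gamma\in(0,1)$ for which $\|\nabla f\|_p\leq C\|\Delta^\gamma f\|_p$ from those for which $\|\Delta^\gamma f\|_p\leq C\|\nabla f\|_p$. We give a short, self-contained proof, which also covers $p=1$ and $p=\infty$. It rests on the binomial series for $(I-P)^\gamma$ and on H\"older's inequality along a path. The two negative statements are deduced from the two positive ones.

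The same method proves Feneuil's general criterion for the reverse inequality in terms of an $L^q$ Poincar\'e inequality, with one hypothesis fewer and with the endpoint $p=q$ included.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Vicsek graphs, fractional Laplacian, Riesz transform, reverse Riesz inequality, Poincar\'e inequality, sub-Gaussian estimates.

\tableofcontents

\section{Introduction and statement of the results}

\subsection{Introduction}

On a space carrying a gradient $\nabla$ and the associated non-negative Laplacian $\Delta$, the norms $\|\nabla f\|_2$ and $\|\Delta^{1/2}f\|_2$ agree. In $\mathbb R^n$ they remain comparable when $L^2$ is replaced by $L^p$, $1<p<\infty$, and the problem of deciding where else this happens goes back to Strichartz \cite{Str83}. For $1<p\leq2$, the bound $\|\nabla f\|_p\leq C\|\Delta^{1/2}f\|_p$ follows from volume doubling and a Gaussian \cite{CD99,Russ00} or sub-Gaussian \cite{CCFR} upper estimate on the heat kernel. On the self-similar Vicsek graphs, however, this bound is false for $p>2$ and the opposite one is false for $p<2$, see \cite{CCFR}.

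Following Chen \cite{Chen15}, one therefore lets the power of the Laplacian vary. On a graph $G$, the inequalities at stake are
\begin{equation}\label{R}\tag{R$_{p,\gamma}$}
\|\nabla f\|_p\leq C\|\Delta^\gamma f\|_p\quad\text{for all finitely supported } f,
\end{equation}
and
\begin{equation}\label{RR}\tag{RR$_{p,\gamma}$}
\|\Delta^\gamma f\|_p\leq C\|\nabla f\|_p\quad\text{for all finitely supported } f.
\end{equation}
When $\gamma>\frac12$, the operator $\nabla\Delta^{-\gamma}$ behind \eqref{R} is called a super-Riesz transform in \cite{Fen26}. For Vicsek spaces of dimension $D$, the threshold is
\[
\gamma^*(p):=\frac1{D+1}\Big(1+\frac{D-1}{p}\Big)=\frac1{D+1}+\frac1p\Big(1-\frac2{D+1}\Big).
\]
The results closest to this article are the following.
\begin{itemize}
\item Baudoin and Chen \cite{BC24} asked whether the two norms are equivalent for $\gamma=\gamma^*(p)$ on the Vicsek fractal.
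\item On Vicsek cable systems, Devyver and Russ \cite{DR24} showed that a regularized form of \eqref{RR} fails for $\gamma<\gamma^*(p)$ and holds for $\gamma>\max\{\gamma^*(p),\frac12\}$.
\item On Vicsek graphs, Feneuil \cite{Fen26} decided both \eqref{R} and \eqref{RR} for all $1<p<\infty$ and $\gamma\neq\gamma^*(p)$. His proof uses tent spaces, Littlewood--Paley and Lusin functionals, bounds on the time derivative of the Markov kernel, and complex interpolation of Sobolev spaces.
\item Baudoin, Chen and Chen \cite[Theorem 1.1]{BCC26} found the same threshold for the regularized reverse inequality on Ahlfors regular metric trees, for $1\leq p<\infty$. Their positive result comes from an $L^{p'}$ gradient estimate for the heat semigroup, and their negative result from testing on cutoff functions constructed on the tree. They also treat $\gamma=\gamma^*(p)$, where the strong reverse inequality fails if $D>1$ and $p\neq2$.
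\end{itemize}
Our purpose is to prove the theorems of \cite{Fen26} directly from the definitions, with none of these tools. Like \cite{Fen26}, we leave aside the value $\gamma=\gamma^*(p)$.

\subsection{Main results}

The hypotheses below are those of \cite{Fen26} and are recalled in Section~\ref{S2}. For $1<p<\infty$, the first statement is \cite[Theorem 1.3]{Fen26}.

\begin{theorem}\label{ThVicsek}
Let $(G,\mu)$ be a $D$-dimensional Vicsek graph and let $p\in[1,\infty]$.
\begin{itemize}
\item If $0<\gamma<\gamma^*(p)$, then \eqref{R} holds and \eqref{RR} fails.
\item If $\gamma^*(p)<\gamma<1$, then \eqref{RR} holds and \eqref{R} fails.
\end{itemize}
\end{theorem}

The second statement contains \cite[Theorem 1.4]{Fen26}, where $p>q$ and the condition \eqref{LB} are required in addition.

\begin{theorem}\label{ThMain}
Let $(G,\mu)$ be a graph satisfying the doubling property \eqref{D}, the sub-Gaussian bound \eqref{UE} and the Poincar\'e inequality \eqref{Pq}. Then \eqref{RR} holds for all $p\in[q,\infty)$ and $\gamma\in(\frac s\beta,1)$.
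\end{theorem}

The third one contains \cite[Corollary 1.5]{Fen26}, which gives the range $\gamma\in(\frac D\beta,1)$.

\begin{proposition}\label{PropAR}
Let $(G,\mu)$ be a graph satisfying \eqref{LB}, \eqref{AR} and \eqref{UE}. If $p\in[1,\infty]$ and $\frac1\beta\big(1+\frac{D-1}p\big)<\gamma<1$, then
\[
\|\Delta^\gamma f\|_p\leq C\|\nabla f\|_p\quad\text{for all bounded functions } f.
\]
\end{proposition}

The idea is that $\Delta^\gamma f(x)$ is an average of the differences $f(x)-f(y)$, in which the points at distance about $r$ from $x$ have total weight $O(r^{-\beta\gamma})$. Summing $|\nabla f|$ along a path from $x$ to $y$ then gives Proposition~\ref{PropAR}. On a tree, duality turns this into \eqref{R}. Finally, a failure of either negative statement would give $\|\Delta^af\|_p\leq C\|\Delta^bf\|_p$ for some $a<b$, which polynomial volume growth forbids.

Several of these ingredients have appeared before. Subordination is used in \cite[Section 4.6]{ABCRST} to bound fractional powers of a generator on Besov classes, and kernel bounds like \eqref{kernel} are standard for subordinated processes \cite{BSS03}. The estimate \eqref{oscAR} is a weak form of a bound of Alonso Ruiz, Baudoin and Chen \cite{ABC26}, which builds on a path argument from \cite{Chen19}. The telescoping sum in Section~\ref{S4} is classical \cite{HK00}. Lemma~\ref{lemTree} is Feneuil's duality argument from \cite[Section 5]{Fen26}. He obtains the negative statements by interpolating down to $p=2$ and invoking \cite[Lemma 4.4]{Fen25}; Lemma~\ref{lemGap} replaces this by a direct argument in $L^p$. What we add is the observation that one pointwise bound, valid for all bounded functions, is enough for the whole theorem. No result from these papers is used in the proofs.

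\subsection{Plan of the article and notation}

Section~\ref{S2} contains the definitions and Section~\ref{S3} the pointwise bound on $\Delta^\gamma$. Proposition~\ref{PropAR} and Theorem~\ref{ThMain} are derived from it in Section~\ref{S4}. Section~\ref{S5} deduces Theorem~\ref{ThVicsek} from Proposition~\ref{PropAR} alone.

Functions are real valued, $p'$ is the conjugate exponent of $p$, and $1/\infty=0$. The symbols $\lesssim$ and $\approx$ hide constants that depend only on the graph and on the exponents.

\section{The discrete setting}\label{S2}

\subsection{Gradient, Laplacian and fractional powers}

A graph is an infinite set $G$ with weights $\mu_{xy}=\mu_{yx}\geq0$ such that $m(x):=\sum_y\mu_{xy}$ is finite for every $x$. We write $x\sim y$ if $\mu_{xy}>0$, and $E_G$ is the set of ordered pairs $(x,y)$ with $x\sim y$. All graphs are connected. The path distance is $\delta$, and
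\[
B(x,r):=\{y:\ \delta(x,y)<r\},\qquad V(x,r):=m(B(x,r)).
\]
In particular $B(x,1)=\{x\}$. The norm $\|\cdot\|_p$ and the bracket $\langle\cdot,\cdot\rangle$ refer to the measure $m$, while $E_G$ carries the measure $\mu$.

A 1-form is a function $\omega$ on $E_G$ with $\omega(x,y)=-\omega(y,x)$. The gradient of $f$ is the 1-form $\nabla f(x,y):=f(x)-f(y)$. Its length is
\[
|\nabla f|(x):=\Big(\frac1{2m(x)}\sum_{y\sim x}\mu_{xy}|f(x)-f(y)|^2\Big)^{1/2},
\]
and $\|\nabla f\|_p$ means $\||\nabla f|\|_p$. The Markov operator, the Laplacian and the kernels $p_k$ are given by
\[
Pf(x):=\frac1{m(x)}\sum_{y\sim x}\mu_{xy}f(y),\qquad \Delta:=I-P,
\]
\[
P^kf(x)=\sum_{y\in G}p_k(x,y)f(y)m(y).
\]
The operator $P$ is symmetric, fixes the constants, and is a contraction on $L^p(G)$ for $1\leq p\leq\infty$. For finitely supported $f$ and bounded $g$, summation by parts gives
\begin{equation}\label{Green}
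\sum_{e\in E_G}\nabla f(e)\,\nabla g(e)\,\mu(e)=2\langle\Delta f,g\rangle.
\end{equation}

For $0<\gamma<1$ and $|z|\leq1$, the binomial series reads
\[
(1-z)^\gamma=1-\sum_{k\geq1}a_kz^k,\qquad a_k:=\frac\gamma k\prod_{1\leq i<k}\Big(1-\frac\gamma i\Big).
\]
Here $0<a_k\leq k^{-1-\gamma}$, because $1-t\leq e^{-t}$ and $\sum_{i<k}1/i\geq\log k$. Taking $z=1$ gives $\sum_ka_k=1$. Hence
\begin{equation}\label{series}
\Delta^\gamma=\sum_{k\geq1}a_k(I-P^k).
\end{equation}
Multiplying by integer powers of $1-z$, we see that $(1-z)^\gamma$ has absolutely summable coefficients for every $\gamma\geq0$. Substituting $P$ for $z$ thus defines $\Delta^\gamma$ as a bounded operator on every $L^p(G)$, which on $L^2(G)$ is the spectral power. It also shows that $\Delta^a\Delta^b=\Delta^{a+b}$ for $a,b\geq0$, and that
\begin{equation}\label{sym}
\langle\Delta^\gamma f,g\rangle=\langle f,\Delta^\gamma g\rangle\qquad\text{for } f\in L^1(G),\ g\in L^\infty(G).
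\end{equation}

\subsection{Conditions on graphs}

In each condition below, the constants $C,c,\epsilon>0$ are independent of the vertices, radii, times and functions involved.

\begin{definition}
The graph is doubling if
\begin{equation}\label{D}\tag{D}
V(x,2r)\leq CV(x,r)\qquad(x\in G,\ r>0),
\end{equation}
and it is Ahlfors regular of dimension $D\geq1$ if
\begin{equation}\label{AR}\tag{AR$_D$}
C^{-1}(1+r)^D\leq V(x,r)\leq C(1+r)^D\qquad(x\in G,\ r>0).
\end{equation}
\end{definition}

Ahlfors regularity implies doubling. In a doubling graph balls are finite, and there is $D_G>0$ such that
\begin{equation}\label{dim}
V(x,\lambda r)\lesssim\lambda^{D_G}V(x,r)\qquad(\lambda\geq1).
\end{equation}

\begin{definition}
The graph satisfies \eqref{LB} if $x\sim x$ for all $x$ and
\begin{equation}\label{LB}\tag{LB}
\mu_{xy}\geq\epsilon\,m(x)\qquad(x\sim y).
\end{equation}
\end{definition}

Under \eqref{AR} and \eqref{LB}, we have $m(x)\approx1$ and $\mu_{xy}\approx1$ on $E_G$, and a vertex has at most $1/\epsilon$ neighbors. Therefore
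\begin{equation}\label{norms}
|\nabla f|(x)\approx\max_{y\sim x}|f(x)-f(y)|,\qquad\|\nabla f\|_p\approx\|\nabla f\|_{L^p(E_G)}.
\end{equation}

\begin{definition}
For $\beta\geq2$, the sub-Gaussian upper bound is the estimate
\begin{equation}\label{UE}\tag{UE$_\beta$}
p_{k-1}(x,y)\leq\frac C{V(x,k^{1/\beta})}\exp\Big(-c\Big[\frac{\delta(x,y)^\beta}k\Big]^{\frac1{\beta-1}}\Big)
\end{equation}
for all $x,y\in G$ and all integers $k\geq1$.
\end{definition}

\begin{definition}
For $q\in[1,\infty)$ and $s\geq1$, the Poincar\'e inequality is the estimate
\begin{equation}\label{Pq}\tag{P$_{q,s}$}
\|f-f_B\|_{L^q(B)}\leq Cr^s\||\nabla f|\|_{L^q(B)}
\end{equation}
for all functions $f$ and all balls $B=B(x,r)$, where $f_B$ is the mean of $f$ on $B$ with respect to $m$.
\end{definition}

\subsection{Vicsek graphs}

A graph is a tree if it has no cycle through three or more distinct vertices; loops $x\sim x$ are allowed. Two vertices of a tree are joined by exactly one path without repetition. We adopt the broad definition of \cite{Fen26}, which asks for neither self-similarity nor a lower bound on $p_k$.

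\begin{definition}
A $D$-dimensional Vicsek graph is a tree satisfying \eqref{LB}, \eqref{AR}, and \eqref{UE} with $\beta=D+1$.
\end{definition}

\section{A pointwise bound on the fractional Laplacian}\label{S3}

We measure the oscillation of $f$ around $x$ at scale $r$ by
\[
\Omega_rf(x):=\frac1{V(x,r)}\sum_{y\in B(x,r)}|f(y)-f(x)|\,m(y).
\]

\begin{lemma}\label{lemKey}
Assume \eqref{D} and \eqref{UE}, and let $0<\gamma<1$. For every bounded function $f$ and every $x\in G$,
\begin{equation}\label{key}
|\Delta^\gamma f(x)|\lesssim\sum_{j\geq1}2^{-j\beta\gamma}\,\Omega_{2^j}f(x).
\end{equation}
Consequently, if $p\in[1,\infty]$, $s<\beta\gamma$ and $\|\Omega_{2^j}f\|_p\lesssim2^{js}\|\nabla f\|_p$ for all $j\geq1$, then $\|\Delta^\gamma f\|_p\lesssim\|\nabla f\|_p$.
\end{lemma}

\bp
By \eqref{series},
\[
|\Delta^\gamma f(x)|\leq\sum_{y\neq x}K(x,y)\,|f(x)-f(y)|\,m(y),\qquad K:=\sum_{k\geq1}a_kp_k.
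\]
Let $r=2^j$ with $j\geq1$, and suppose that $r/2\leq\delta(x,y)<r$. For $k\geq1$, set $t=r^\beta/k$. Using \eqref{UE} with $k\leq k+1\leq2k$, and then \eqref{dim}, we get
\[
p_k(x,y)\lesssim\frac{\exp(-c't^{\frac1{\beta-1}})}{V(x,k^{1/\beta})}\lesssim\frac{(1+t)^{D_G/\beta}\exp(-c't^{\frac1{\beta-1}})}{V(x,r)}\lesssim\frac{\min\{1,1/t\}}{V(x,r)}.
\]
Since $a_k\leq k^{-1-\gamma}$ and $0<\gamma<1$, it follows that
\begin{equation}\label{kernel}
K(x,y)\lesssim\frac1{V(x,r)}\Big(r^{-\beta}\sum_{k\leq r^\beta}k^{-\gamma}+\sum_{k>r^\beta}k^{-1-\gamma}\Big)\lesssim\frac{r^{-\beta\gamma}}{V(x,r)}.
\end{equation}
The annuli $\{y:\ 2^{j-1}\leq\delta(x,y)<2^j\}$ partition $G\setminus\{x\}$, so summing over $j$ gives \eqref{key}. The last assertion follows from the triangle inequality in $L^p$ and the convergence of $\sum_j2^{j(s-\beta\gamma)}$.
\ep

\section{Consequences of volume growth and of Poincar\'e inequalities}\label{S4}

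\subsection{Proof of Proposition \ref{PropAR}}

Let $r\geq1$ and $y\in B(x,r)$. A shortest path $x=x_0,\dots,x_n=y$ has $n<r$ steps, and its vertices are distinct points of $B(x,r)$. By \eqref{norms}, H\"older's inequality and $m\approx1$,
\[
|f(y)-f(x)|\lesssim\sum_{i<n}|\nabla f|(x_i)\lesssim r^{1-\frac1p}\||\nabla f|\|_{L^p(B(x,r))}.
\]
The right-hand side does not depend on $y$, so it also bounds $\Omega_rf(x)$. For $p<\infty$, exchanging the sums gives
\[
\sum_{x\in G}\||\nabla f|\|_{L^p(B(x,r))}^p\,m(x)=\sum_{z\in G}V(z,r)\,|\nabla f|^p(z)\,m(z)\lesssim r^D\|\nabla f\|_p^p.
\]
Hence
\begin{equation}\label{oscAR}
\|\Omega_rf\|_p\lesssim r^{1+\frac{D-1}p}\|\nabla f\|_p,
\end{equation}
which for $p=\infty$ is immediate from the first display. We conclude by Lemma~\ref{lemKey} with $s=1+\frac{D-1}p$.
\ep

\subsection{Proof of Theorem \ref{ThMain}}

For $x\in G$, write $B_i=B(x,2^i)$ and let $\theta_i(x)$ be the mean of $|f-f_{B_i}|$ on $B_i$. Doubling gives $|f_{B_i}-f_{B_{i-1}}|\lesssim\theta_i(x)$. Since $f_{B_0}=f(x)$,
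\[
\Omega_{2^j}f(x)\leq\theta_j(x)+\sum_{i=1}^j|f_{B_i}-f_{B_{i-1}}|\lesssim\sum_{i=1}^j\theta_i(x).
\]
As $1\leq q\leq p$, Jensen's inequality and \eqref{Pq} yield
\[
\theta_i(x)^p\lesssim\frac{2^{isp}}{V(x,2^i)}\sum_{z\in B(x,2^i)}|\nabla f|^p(z)\,m(z).
\]
When $\delta(x,z)<2^i$, we have $V(z,2^i)\leq V(x,2^{i+1})\lesssim V(x,2^i)$. We may thus replace $V(x,2^i)$ by $V(z,2^i)$ inside the sum, and summing against $m(x)$ gives $\|\theta_i\|_p\lesssim2^{is}\|\nabla f\|_p$. Therefore $\|\Omega_{2^j}f\|_p\lesssim2^{js}\|\nabla f\|_p$, and Lemma~\ref{lemKey} applies.
\ep

\section{Consequences for Vicsek graphs}\label{S5}

Throughout this section, $(G,\mu)$ is a $D$-dimensional Vicsek graph, $o\in G$ is a fixed vertex, and $p\in[1,\infty]$. The first lemma is the only place where we use that $G$ is a tree.

\begin{lemma}\label{lemTree}
Let $0<\gamma<1$. If $\|\Delta^{1-\gamma}g\|_{p'}\lesssim\|\nabla g\|_{p'}$ for all bounded $g$, then \eqref{R} holds.
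\end{lemma}

\bp
Let $f$ be finitely supported. Then so is $\nabla f$, and there is a finitely supported function $\omega$ on $E_G$ with
\[
\|\omega\|_{L^{p'}(E_G)}\leq1,\qquad\|\nabla f\|_{L^p(E_G)}=\sum_{e\in E_G}\nabla f(e)\,\omega(e)\,\mu(e).
\]
Both properties survive if $\omega(x,y)$ is replaced by $\frac12[\omega(x,y)-\omega(y,x)]$, so we may take $\omega$ to be a 1-form.

Let $g(x)$ be the sum of $\omega$ along the path from $x$ to $o$. Since $G$ is a tree, $\nabla g=\omega$. The function $g$ need not be finitely supported, but it is bounded by $\sum_e|\omega(e)|$. By \eqref{Green} and \eqref{sym},
\[
\|\nabla f\|_{L^p(E_G)}=2\langle\Delta f,g\rangle=2\langle\Delta^\gamma f,\Delta^{1-\gamma}g\rangle\lesssim\|\Delta^\gamma f\|_p\,\|\nabla g\|_{p'}.
\]
By \eqref{norms}, the left-hand side is comparable to $\|\nabla f\|_p$, and $\|\nabla g\|_{p'}\lesssim1$.
\ep

The second lemma says that a power of $\Delta$ is never controlled by a higher one.

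\begin{lemma}\label{lemGap}
Let $0<a<b<1$. There is no constant $C$ such that $\|\Delta^af\|_p\leq C\|\Delta^bf\|_p$ for all finitely supported $f$.
\end{lemma}

\bp
Suppose that there is one, and set $\eta=b-a$. The inequality extends by density to all $f\in L^1(G)$, because the powers of $\Delta$ are bounded on $L^1(G)$ and $\|\cdot\|_p\lesssim\|\cdot\|_1$. Applied to $\Delta^{t-a}f$, it gives $\|\Delta^tf\|_p\leq C\|\Delta^{t+\eta}f\|_p$ for every $t\geq a$. We start from $t=1$ and iterate $n$ times, with $n\eta\geq1$. As $\Delta^{n\eta-1}$ is bounded on $L^p(G)$, we obtain
\[
\|\Delta f\|_p\leq C^n\|\Delta^{1+n\eta}f\|_p\leq C'\|\Delta^2f\|_p\qquad\text{for all } f\in L^1(G).
\]

Let $u$ be finitely supported and take $f=\sum_{k=0}^{N-1}P^ku$, so that $\Delta f=u-P^Nu$. Then
\[
\|u-P^Nu\|_p\leq C'\|(I-P^N)\Delta u\|_p\leq2C'\|\Delta u\|_p.
\]
By \eqref{UE} and \eqref{AR}, $P^Nu\to0$ pointwise as $N\to\infty$. Restricting the left-hand side to the support of $u$ and passing to the limit, we find $\|u\|_p\leq2C'\|\Delta u\|_p$.

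Now choose $u=\max\{r-\delta(o,\cdot),0\}$, where $r\geq1$ is an integer. We have $u\geq r/2$ on $B(o,r/2)$, while $|\Delta u|\leq1$ everywhere and $\Delta u=0$ outside $B(o,r+1)$. So \eqref{AR} gives $r^{1+D/p}\lesssim C'r^{D/p}$, which is false for large $r$.
\ep

\noindent{\em Proof of Theorem \ref{ThVicsek}.} Note that $0<\gamma^*(p)<1$ and $\gamma^*(p)+\gamma^*(p')=1$.

\medskip

\noindent{\bf (a) \eqref{RR} holds for $\gamma^*(p)<\gamma<1$.} This is Proposition~\ref{PropAR} with $\beta=D+1$, and it is valid for all bounded functions.

\medskip

\noindent{\bf (b) \eqref{R} holds for $0<\gamma<\gamma^*(p)$.} Here $\gamma^*(p')<1-\gamma<1$, so (a) provides the hypothesis of Lemma~\ref{lemTree}.

\medskip

\noindent{\bf (c) \eqref{RR} fails for $0<\gamma<\gamma^*(p)$.} Otherwise, pick $b\in(\gamma,\gamma^*(p))$. By (b), $\|\Delta^\gamma f\|_p\lesssim\|\nabla f\|_p\lesssim\|\Delta^bf\|_p$ for all finitely supported $f$, contrary to Lemma~\ref{lemGap}.

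\medskip

\noindent{\bf (d) \eqref{R} fails for $\gamma^*(p)<\gamma<1$.} Otherwise, pick $a\in(\gamma^*(p),\gamma)$. By (a), $\|\Delta^af\|_p\lesssim\|\nabla f\|_p\lesssim\|\Delta^\gamma f\|_p$ for all finitely supported $f$, again contrary to Lemma~\ref{lemGap}.
\ep

\end{document}
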